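\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lw}{\mathcal{L}}
\newcommand{\Ban}{\mathfrak{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\loc}[1]{\|#1\|_{(2)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Universal Floquet crystals of high-contrast subwavelength resonators}
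\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modulation in time has been proposed as a way to give sound the topological properties of quantum Hall systems. We prove that this can be done, at subwavelength frequencies, in every crystal of high-contrast resonators. Take any finite-range lattice Hamiltonian, possibly complex and non-periodic. After a static tuning of the bulk moduli, a modulation of arbitrarily small amplitude produces a Floquet Hamiltonian as close to it as desired, up to a normalization of the energy scale. This Hamiltonian describes the full lossless wave equation, with error $e^{-c/\sqrt\delta}$, during $e^{c/\sqrt\delta}$ periods, where $\delta$ is the contrast. We obtain Floquet Chern insulators with any Chern number, and edge waves which travel one way over exponentially long distances, also when the modulation is slightly disordered. The main analytic result is that stability of the capacitance Hill system implies stability of the wave equation on this time scale.
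\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 35L05, 35B10, 35B35, 35C20, 93B05.

\section{Introduction}

A static lossless acoustic medium is invariant under time reversal. Its isolated groups of bands have Chern number zero, and each guided wave has a partner travelling in the opposite direction. Modulation in time lifts this restriction. Phase-shifted modulations act on a network of resonators like a magnetic field \cite{FYF,SOPC}, and Fleury, Khanikaev and Al\`u \cite{FKA} used this to propose \emph{Floquet topological insulators} for sound. In such a material, waves with quasifrequency in a gap should follow the edge in a single direction.

High-contrast resonators bring these effects to the subwavelength regime. Ammari and Hiltunen \cite{AH} derived a system of Hill equations, with the capacitance matrix as coefficient, for the leading-order quasifrequencies of a modulated crystal. They named artificial spin and Floquet topological insulators among their motivations. Their system has since been used to study non-reciprocity \cite{ACH}, the splitting of edge modes in finite supercell structures \cite{AC}, and topological invariants of honeycomb crystals \cite{AK}.

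Two difficulties separate this work from a theorem about one-way waves. First, the couplings in the Hill system are real, have infinite range and are dictated by the geometry, so it is not clear which band structures they can produce. Second, the wave equation has infinitely many bands of high frequency, which the modulation folds onto the subwavelength gaps and supplies with energy. The energy estimate allows growth by a fixed factor in every period \cite{NHA}, and for this reason the expansions of \cite{Nick} require the product of the amplitude and the number of periods to be bounded. Effective models of driven Schr\"odinger and Dirac equations are also known on limited time scales \cite{BM,SW}, and their edge states can decay by radiation \cite{HSW}.

In this work we resolve both difficulties. Theorem~\ref{thm:long} shows that if the Hill system is stable, then a corrected Hill system approximates the wave equation with exponentially small error for exponentially long times. No periodicity in space and no non-resonance condition on the high frequencies is assumed. Our main result, Theorem~\ref{thm:main}, shows that in any crystal a weak and stable modulation realizes any prescribed finite-range Hamiltonian to any accuracy. Theorem~\ref{thm:edge} deduces one-way edge transport. To our knowledge, these are the first proofs of Floquet Chern phases and of one-way edge transport for the time-modulated wave equation itself.

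Several ingredients have a history. The static reduction to the capacitance operator is proved in the norm-resolvent sense, in two dimensions, in \cite{AMQ}; we prove the variant that we need. Almost invariant subspaces and exponential estimates in the frequency variable come from adiabatic theory \cite{Nenciu,Martinez}. The high frequencies are controlled by the wave action, whose adiabatic invariance is classical (see \cite{GHL} for wave equations). Our stability condition is modelled on Krein's theory \cite{YS}. The design of Hamiltonians by local driving is well known in physics \cite{NUS}, and universality results for driven quantum systems are given in \cite{OAWC}. We use the Lie saturation method of \cite{JK}. The transport estimate is a positive commutator argument as in \cite{FGW,HSS}.

The paper is organized in the following way. Section~\ref{sec:problem} sets up the problem and collects facts about the static crystal, which are proved in Appendix~\ref{app}. In Section~\ref{sec:stable} we study general stable modulations. In Section~\ref{sec:weak} we construct the modulation for a given Hamiltonian and apply the construction to Chern insulators.

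\section{Problem formulation and preliminary theory}\label{sec:problem}

\subsection{Problem formulation}\label{sec:form}

Let $d=2$ or $d=3$, and let $\Lambda\subset\R^d$ be a lattice with basis $l_1,\dots,l_d$ and unit cell $Y$. Take finitely many connected Lipschitz domains whose closures are disjoint and lie in the interior of $Y$. Their translates under $\Lambda$ are the resonators $D_i$, $i\in I$, and $D_1$ denotes a fixed resonator in $Y$. We write $\Cr=\bigcup_iD_i$ and assume that the exterior $E=\R^d\setminus\overline\Cr$ is connected. We consider
\begin{equation}\label{eq:wave}
\Big(\frac{\p}{\p t}\frac1{\kappa}\frac{\p}{\p t}-\nabla\cdot\frac1\rho\nabla\Big)u=0,
\qquad
(\rho,\kappa)=\begin{cases}(1,1)&\text{in }E,\\ \big(\delta,\ \delta\kappa_i(\eps t)\big)&\text{in }D_i,\end{cases}
\end{equation}
where $\delta\ll1$ and $\eps=\sqrt\delta$. This is the resonator-modulated setting of \cite{AH} with static density. (In one dimension, a modulation of the density is known to drop out at leading order \cite{ACHR}.)

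\begin{defn}
A \emph{modulation} is a family $(\kappa_i)_{i\in I}$ of positive $T$-periodic functions, independent of $\delta$, such that $\kappa_i$ and $1/\kappa_i$ are uniformly bounded and the $1/\kappa_i$ are trigonometric polynomials of uniformly bounded degree. We put $\Omega=2\pi/T$.
\end{defn}

From now on $u$ is a function of the slow time $s=\eps t$, and a prime denotes $\p_s$. Let $\Hs$ be $L^2(\R^d)$ with the first norm below, and let $L\ge0$ be the self-adjoint operator in $\Hs$ of the form $\ell$ on $H^1(\R^d)$:
\[
\|u\|^2=\int_\Cr|u|^2+\delta\int_E|u|^2,\qquad
\ell(u)=\int_E|\nabla u|^2+\frac1\delta\int_\Cr|\nabla u|^2 .
\]
Let $M(s)$ be multiplication by $1/\kappa_i(s)$ on $D_i$ and by $1$ on $E$. The weak form of \eqref{eq:wave} is
\begin{equation}\label{eq:slow}
\Lw u:=(Mu')'+Lu=0 .
\end{equation}
We write $p=Mu'$, $z=(u,p)$ and $|z|^2=\ell(u)+\|p\|^2$. Inner products are linear in the first argument. Constants in $\lesssim$ and $O(\cdot)$, and the constants $c>0$, are independent of $\delta$. The value of $c$ may decrease from line to line.

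For $f\in L^2_{\rm loc}(\R;\Hs)$, the equation $\Lw u=f$ is well-posed in $H^1\times\Hs$ \cite[Chapter 3]{LM}. Differentiating $\ell(u)+\ip{M^{-1}p}{p}$ gives, with $b_0$ independent of $\delta$,
\begin{equation}\label{eq:energy}
|z(s)|\lesssim e^{b_0|s-s_0|}\Big(|z(s_0)|+\Big|\int_{s_0}^s\|f\|\Big|\Big).
\end{equation}
If also $\Lw\tilde u=\tilde f$, the Wronskian $w(z,\tilde z)=\ip p{\tilde u}-\ip u{\tilde p}$ satisfies
\begin{equation}\label{eq:wronsk}
w(z,\tilde z)'=\ip f{\tilde u}-\ip u{\tilde f}.
\end{equation}

\subsection{Local operators}\label{sec:local}

Fix a basis of $\R^d$. Let $\chi:\R^d\to\R^d$ be a Lipschitz function which, on each resonator in the cell $Y+m$, equals the coordinate vector of $m$ in this basis. Let $X=(X_1,\dots,X_d)$ be multiplication by the same values on $\ell^2(I)$. On $\ell^2(\Z^d)$, $X$ is the usual position. For a bounded operator $A$ between such spaces put $A_\theta=e^{\iu\theta\cdot\chi}Ae^{-\iu\theta\cdot\chi}$, $\theta\in\R^d$, with $X$ in place of $\chi$ where appropriate. If $A_\theta$ is of class $C^k$ in norm, we set
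\[
\|A\|_{(k)}=\sum_{|\beta|\le k}\frac1{\beta!}\big\|\p_\theta^\beta A_\theta|_{\theta=0}\big\| .
\]
These norms are complete and submultiplicative. By the chain rule, $\|A^{-1}\|_{(k)}$ is bounded in terms of $\|A^{-1}\|$ and $\|A\|_{(k)}$. Hence holomorphic functions of $A$ are locally Lipschitz in these norms. By the Landau--Kolmogorov inequality, $\loc A\to0$ if $\|A\|\to0$ and $\|A\|_{(3)}$ stays bounded.

\subsection{Capacitance formulation of the static problem}

Define the isometry $J:\ell^2(I)\to\Hs$ by $Jx=\sum_ix_i|D_i|^{-1/2}\one_{D_i}$. Let $V_x\in H^1(\R^d)$ be harmonic in $E$ and equal to $Jx$ on $\Cr$. The \emph{capacitance operator} $C$ is defined by
\[
\ip{Cx}x=\int_E|\nabla V_x|^2 .
\]
Its Floquet transform is the quasiperiodic capacitance matrix, normalized by the volumes. Let $C(m)$ be the entry of $C$ between $D_1$ and $D_1+m$.

\begin{lem}\label{lem:cap}
The operator $C$ is real, bounded, nonnegative and injective, and $|C_{ij}|\lesssim e^{-c\operatorname{dist}(D_i,D_j)}$. Moreover, $C(m)<0$ for $m\neq0$, and $\log|C(m)|$ is a Lipschitz function on $\Lambda\setminus\{0\}$.
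\end{lem}

\begin{lem}\label{lem:static}
For small $\delta$, the spectrum of $L$ lies in $[0,1/c]\cup[c/\delta,\infty)$. Let $P$ and $Q$ be the spectral projections for these two intervals, and let $L_Q^{-1}$ be the inverse of $L$ on $Q\Hs$, extended by zero. Then $W=PJ(J^*PJ)^{-1/2}$ is unitary from $\ell^2(I)$ onto $P\Hs$. With $C_\delta=W^*LW$ we have, as $\delta\to0$,
\[
\loc{W-J}\to0,\qquad \loc{C_\delta-C}\to0,\qquad \loc{L_Q^{-1}}\lesssim\delta .
\]
\end{lem}

\section{Stably modulated high-contrast resonators}\label{sec:stable}

In this section the modulation is fixed and $\delta\to0$. We first separate the subwavelength waves from the others, and then show that the others grow at most at an exponentially small rate.

\subsection{The Hill system}

Let $K(s)=\operatorname{diag}(\kappa_i(s))$. In our notation, the Hill system of \cite{AH} is
\begin{equation}\label{eq:hill}
x'=K(s)y,\qquad y'=-Cx,\qquad \xi=(x,y)\in\ell^2(I)^2 .
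\end{equation}
It conserves $w(\xi,\tilde\xi)=\ip y{\tilde x}-\ip x{\tilde y}$.

\begin{defn}\label{def:stable}
A modulation is \emph{stable} if there are real numbers $a_1,\dots,a_k$ and $c>0$ such that every solution of \eqref{eq:hill} satisfies
\[
q(\xi(0)):=\sum_{j=1}^ka_j\Re w\big(\xi(0),\xi(jT)\big)\ge c\big(\ip{Cx(0)}{x(0)}+\|y(0)\|^2\big).
\]
\end{defn}

Differentiation in the second argument of $w$ gives
\begin{equation}\label{eq:q}
\Re w\big(\xi(0),\xi(jT)\big)=\Re\int_0^{jT}\big(\ip{Cx(0)}{x(s)}+\ip{y(0)}{K(s)y(s)}\big)\dx s .
\end{equation}
Thus $q$ is a bounded quadratic form in the \emph{energy variables} $(C^{1/2}x,y)$, which satisfy a closed system. Since $C^{1/2}$ has dense range, stability means that this form is positive definite on $\ell^2(I)^2$. The form depends continuously on $C^{1/2}$ and $K$ in operator norm. In particular, stability is preserved by uniformly small changes of the $\kappa_i$. By \eqref{eq:q} it holds, with $k=1$, whenever $T$ is small enough in terms of $\|C\|$ and the bounds on $\kappa_i$.

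\subsection{The corrected Hill system}

For $\xi=(x,y)$ we write $\xi^\flat=(C_\delta x,y)$ and $|\xi|^2=\ip{C_\delta x}x+\|y\|^2$, so that $\|\xi^\flat\|\lesssim|\xi|\lesssim\|\xi\|$. Let $\pi_1,\pi_2$ be the two coordinate projections of $\ell^2(I)^2$. We put $\tau_*=c_1/\eps$, where $c_1>0$ is a sufficiently small constant.

\begin{lem}\label{lem:manifold}
For small $\delta$ there are smooth $T$-periodic families of operators $A(s):\ell^2(I)^2\to\ell^2(I)$ and $U(s),\widetilde Z(s),R(s):\ell^2(I)^2\to\Hs$ with the following properties. If
\begin{equation}\label{eq:reduced}
x'=A(s)\xi^\flat,\qquad y'=-C_\delta x,
\end{equation}
then the pair
\[
(u_\xi,p_\xi)=\Xi(s)\xi:=\big(Wx+U\xi^\flat,\ Wy+\widetilde Z\xi^\flat\big)
\]
satisfies $p_\xi=Mu_\xi'$ and $\Lw u_\xi=R\xi^\flat$. Uniformly in $s$,
\[
\loc{A-K\pi_2}+\eps^{-1}\loc U+\loc{\widetilde Z}+\|L^{1/2}U\|\to0,\qquad\|R\|\lesssim e^{-c/\eps}.
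\]
\end{lem}

\begin{proof}
For $F(s)=\sum_nF_ne^{\iu n\Omega s}$ we use the submultiplicative norm $\sum_ne^{r|n|}\loc{F_n}$. The functions $M^{\pm1}$ commute with $\chi$ and are bounded and holomorphic in a strip around the real axis, uniformly in $\delta$. So they have bounded norm for a small fixed $r>0$. They also commute with $JJ^*$. By Lemma~\ref{lem:static}, $QM^{-1}P$ and $W^*M^{-1}W-K$ tend to zero in this norm. Since $QM^{-1}Q\cdot QMQ=Q+o(1)$, and likewise in the other order, $QM^{-1}Q$ has an inverse $\mathsf N$ on $Q\Hs$ of bounded norm.

Let $\p_*$ be $\p_s$ followed by removal of the modes with $|n|\Omega>\tau_*$. Its norm is at most $\tau_*$. For unknowns $U,Z$ with values in $Q\Hs$, set
\[
A=W^*M^{-1}(W\pi_2+Z),\qquad B=\begin{pmatrix}C_\delta A\\-\pi_1\end{pmatrix},
\]
and consider the equations
\[
U=-L_Q^{-1}(\p_*Z+ZB),\qquad Z=\mathsf N\big(-QM^{-1}W\pi_2+\p_*U+UB\big).
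\]
Regard the right-hand sides as a map of $(U/\eps,Z)$. On the unit ball its Lipschitz constant is $O(c_1+\eps)$, and it maps the origin to an element of norm $o(1)$. For small $c_1$ it therefore has a unique fixed point there, of norm $o(1)$. The first equation also gives $\|L^{1/2}U\|\lesssim\eps\tau_*\,o(1)$.

A solution of \eqref{eq:reduced} satisfies $(\xi^\flat)'=B\xi^\flat$. With $\hat p=Wy+Z\xi^\flat$, the fixed point equations give
\[
u_\xi'=M^{-1}\hat p+r_1\xi^\flat,\qquad \hat p'=-Lu_\xi+r_2\xi^\flat,
\]
where $r_1=(\p_s-\p_*)U$ and $r_2=(\p_s-\p_*)Z$. Because of the weight $e^{r|n|}$, the operators $r_1,r_1',r_2$ are $O(e^{-c/\eps})$ in $\loc\cdot$. We take $\widetilde Z=Z+Mr_1$ and $R=r_2+(Mr_1)'+Mr_1B$.
\end{proof}

Let $\Phi(s,s_0)$ be the propagator of \eqref{eq:reduced}, and put $\Phi=\Phi(T,0)$. By the lemma, $\Phi$ converges in $\loc\cdot$ to the monodromy operator of \eqref{eq:hill}.

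\begin{lem}\label{lem:slowstable}
If the modulation is stable, then, with $\mu=e^{-c/\eps}$,
\[
|\Phi(s,s_0)\xi|\lesssim e^{\mu|s-s_0|}|\xi|,\qquad \|\Phi(s,s_0)\|\lesssim(1+|s-s_0|)e^{\mu|s-s_0|}.
\]
\end{lem}

\begin{proof}
For solutions of \eqref{eq:slow}, define $\mathsf q(z(0))=\sum_ja_j\Re w(z(0),z(jT))$. By \eqref{eq:wronsk}, $\mathsf q$ is invariant under the period map. It is given by \eqref{eq:q} with $\ell$ and $M^{-1}$ in place of $C$ and $K$. By \eqref{eq:energy} it is therefore bounded with respect to $|\cdot|$, uniformly in $\delta$.

Put $q_\delta(\xi)=\mathsf q(\Xi(0)\xi)$. For $0\le s\le kT$, the exact solution with data $\Xi(0)\xi$ differs from $\Xi(s)\Phi(s,0)\xi$ by $O(e^{-c/\eps}|\xi|)$ in $|\cdot|$. Hence
\[
q_\delta(\Phi\xi)=q_\delta(\xi)+O(e^{-c/\eps}|\xi|^2).
\]
Next, $|\Xi(s)\xi-(Wx,Wy)|=o(1)|\xi|$. Also, the coefficients of \eqref{eq:reduced} in the variables $(C_\delta^{1/2}x,y)$ converge in norm to those of \eqref{eq:hill} in its energy variables. By \eqref{eq:q} and stability, $q_\delta(\xi)$ is comparable to $|\xi|^2$ for small $\delta$. Iteration, forwards and backwards, gives the first bound. The second follows from $\|x'\|\lesssim|\xi|$.
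\end{proof}

\subsection{Long-time behaviour of the wave equation}

Assume that the modulation is stable, and fix $\sigma_1=b_0+2$. With $\D=-\iu\p_s$, let
\[
\Lw_\sigma=e^{-\sigma s}\Lw e^{\sigma s}=L-(\D-\iu\sigma)M(\D-\iu\sigma).
\]
We write $H^{\pm1/2}$ for the Sobolev spaces of $\Hs$-valued functions of $s\in\R$. Unmarked norms and inner products of such functions are those of $L^2(\R;\Hs)$, and $Lv$ is taken in the dual of the domain of $L$. The variable dual to $s$ is $\tau$.

\begin{lem}\label{lem:apriori}
Let $\delta$ be small and $e^{-c/\eps}\le\sigma\le\sigma_1$. If $v\in H^{1/2}$ and $g=\Lw_\sigma v\in H^{-1/2}$, then
\[
\|v\|_{H^{1/2}}\lesssim\delta^{-1}\sigma^{-2}\|g\|_{H^{-1/2}} .
\]
\end{lem}

\begin{proof}
Multiplication by $M$ shifts frequencies by at most a constant $b\ge1$, and $L$ commutes with functions of $\D$. By the equation, the part of $v$ in any bounded frequency range is smooth with values in the domain of $L$. This justifies the pairings below.

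\emph{Step 1: frequencies near $\pm\tau_*$.} Suppose that $\varphi$ has frequencies in $\tau_*/2\le|\tau|\le3\tau_*/2$. The mixed terms between $P$ and $Q$ cancel in the real part, so
\begin{align*}
\Re\ip{\Lw_\sigma\varphi}{(Q-P)\varphi}={}&\ip{MP\D\varphi}{P\D\varphi}-\ip{MQ\D\varphi}{Q\D\varphi}+\ip{LQ\varphi}{Q\varphi}\\
&+O\big(\|\D\varphi\|\|\varphi\|+\|\varphi\|^2\big).
\end{align*}
The third term is $\gtrsim c_1^{-2}\|Q\D\varphi\|^2$, and the error is $O(\tau_*^{-1}\|\D\varphi\|^2)$. For small $c_1$ and $\delta$, the left-hand side is therefore $\gtrsim\|\D\varphi\|^2$.

Let $v_k$ be the part of $v$ with $\big||\tau|-\tau_*\big|\le kb$, and put $e_k=\|\D v_k\|^2$. For $1\le k\le\tau_*/(2b)$, pair the equation with $(Q-P)v_k$. Of $v-v_k$, only $v_{k+1}-v_k$ contributes, so
\[
e_k\lesssim\|g\|_{H^{-1/2}}^2+(e_{k+1}-e_k).
\]
This gives $e_k\le\lambda\big(e_{k+1}+\|g\|^2_{H^{-1/2}}\big)$ with a constant $\lambda<1$. Iterating, and using $e_{k+1}\lesssim\tau_*\|v\|^2_{H^{1/2}}$ at the last step, we find
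\begin{equation}\label{eq:N}
\|g\|_{H^{-1/2}}+e_1^{1/2}\lesssim\mathcal N:=\|g\|_{H^{-1/2}}+e^{-c/\eps}\|v\|_{H^{1/2}} .
\end{equation}

\emph{Step 2: high frequencies.} Let $v_+$ be the part of $v$ with $\tau_*\le\tau<\tau'$. A direct computation gives
\[
\Im\ip{\Lw_\sigma v_+}{v_+}=2\sigma\Re\ip{M\D v_+}{v_+}.
\]
Up to the factor $2\sigma$, this is the wave action. Since $|\tau-\sqrt{\tau\tilde\tau}|\le b$ for positive $\tau,\tilde\tau$ with $|\tau-\tilde\tau|\le b$, we have
\[
\Re\ip{M\D v_+}{v_+}=\ip{M\D^{1/2}v_+}{\D^{1/2}v_+}+O(\|v_+\|^2)\gtrsim\|v_+\|^2_{H^{1/2}} .
\]
Only frequencies within $b$ of $\tau_*$ or $\tau'$ contribute to $\ip{\Lw_\sigma(v-v_+)}{v_+}$. Hence
\[
\sigma\|v_+\|_{H^{1/2}}^2\lesssim\|g\|_{H^{-1/2}}\|v_+\|_{H^{1/2}}+e_1+\big\|\one_{[\tau'-b,\tau'+b]}(\D)\D v\big\|^2 .
\]
The last term tends to zero along some sequence $\tau'\to\infty$, because otherwise $\|v\|^2_{H^{1/2}}$ would dominate a harmonic series. Negative frequencies are treated in the same way. So the part of $v$ with $|\tau|\ge\tau_*$ has $H^{1/2}$ norm $\lesssim\sigma^{-1}\mathcal N$.

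\emph{Step 3: low frequencies.} Let $v_0$ be the part of $v$ with $|\tau|<\tau_*$, and put $g_0=\Lw_\sigma v_0$. The commutator of $\Lw_\sigma$ with this cutoff involves only $v_1$, so $\|g_0\|\lesssim\tau_*\mathcal N$ by \eqref{eq:N}. Applying $L_Q^{-1}$ to the equation for $v_0$ gives
\begin{equation}\label{eq:Qv}
\|Qv_0\|\lesssim\delta\|g_0\|+c_1^2\|v_0\|,
\end{equation}
with a constant independent of $c_1$.

To estimate $Pv_0$, put $u_0=e^{\sigma s}v_0$ and $z_0=(u_0,Mu_0')$. Define $\zeta(s)\in\ell^2(I)^2$ by $\ip{\zeta(s)}\xi=w(z_0(s),\Xi(s)\xi)$. Along a solution of \eqref{eq:reduced}, formula \eqref{eq:wronsk} gives
\[
\ip\zeta\xi'=\ip{e^{\sigma s}g_0}{u_\xi}-\ip{u_0}{R\xi^\flat}.
\]
We may assume $\sigma\ge2\mu$. As $e^{-\sigma s}\zeta$ is bounded, we can integrate from $-\infty$. Lemma~\ref{lem:slowstable} and Young's convolution inequality then yield
\[
\|e^{-\sigma s}\zeta\|\lesssim\sigma^{-2}\big(\|g_0\|+e^{-c/\eps}\|v_0\|\big).
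\]
The second component of $\zeta$ is $-W^*u_0+\pi_2\big(U^*Mu_0'-\widetilde Z^*u_0\big)$. Here $U=o(\eps)$, $\widetilde Z=o(1)$ and $\|e^{-\sigma s}u_0'\|\lesssim\tau_*\|v_0\|$. Therefore $\|Pv_0\|\le\|e^{-\sigma s}\zeta\|+o(1)\|v_0\|$. Together with \eqref{eq:Qv}, for small $c_1$, this gives $\|v_0\|\lesssim\sigma^{-2}\tau_*\mathcal N$.

Since $\|v_0\|_{H^{1/2}}\lesssim\tau_*^{1/2}\|v_0\|$, the three steps give $\|v\|_{H^{1/2}}\lesssim\delta^{-1}\sigma^{-2}\mathcal N$. If the constant $c$ in the statement is at most a third of the one in $\mathcal N$, the second term of $\mathcal N$ can be absorbed.
\end{proof}

We now apply the lemma to the initial value problem. Let $\Lw u=f$ and $S\ge0$. We may set $f=0$ outside $[0,S]$. Let $\omega$ be smooth, equal to $0$ for $s\le-1$ and to $1$ for $s\ge0$. Replacing $u$ by $\omega u$, we may assume that $u$ vanishes for $s\le-1$. By \eqref{eq:energy}, the new source has compact support, and its $L^2$ norm is bounded by a constant times
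\[
\mathcal D=\|u(0)\|+|z(0)|+\|f\|_{L^2(0,S;\Hs)} .
\]

We claim that $v_\sigma=e^{-\sigma s}u$ belongs to $H^{1/2}$ for every $\sigma$ in the range of the lemma. Let $\sigma_*$ be the infimum of the $\sigma>0$ for which $v_\sigma\in H^{1/2}$. By \eqref{eq:energy}, $\sigma_*<\sigma_1$, and $v_\sigma$ is a smooth $H^{1/2}$-valued function of $\sigma>\sigma_*$. Suppose that $\sigma_*\ge e^{-c/\eps}$. The operator $\Lw_\sigma$ is quadratic in $\sigma$, and its $\sigma$-derivatives are bounded from $H^{1/2}$ to $H^{-1/2}$. Differentiate $\Lw_\sigma v_\sigma=e^{-\sigma s}f$ and apply the lemma inductively. This gives
\[
\|\p_\sigma^kv_\sigma\|_{H^{1/2}}\le k!\,\lambda^{k+1},
\]
with $\lambda$ independent of $k$ and of $\sigma\in(\sigma_*,\sigma_1]$. Taylor's series then shows that $v_\sigma\in H^{1/2}$ for some $\sigma<\sigma_*$, a contradiction. This proves the claim, and hence
\[
\|e^{-\sigma s}u\|\lesssim\delta^{-1}\sigma^{-2}\mathcal D .
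\]

To obtain a bound at the time $S$, let $\varphi$ solve $\Lw\varphi=0$ with $\varphi(S)=0$ and $M\varphi'(S)=u(S)$. Integrate \eqref{eq:wronsk} over $[S-1,S]$ with $\tilde u=\omega(\cdot-S)\varphi$. By \eqref{eq:energy},
\[
\|u(S)\|\lesssim\|u\|_{L^2(S-1,S;\Hs)}+\mathcal D .
\]
The choice $\sigma=e^{-c/\eps}+(1+S)^{-1}$ now proves part (i) of the next theorem. For part (ii), apply part (i) to $u-u_\xi$. It has zero initial data, and its source is $O(e^{-c/\eps}|\xi|)$ by Lemmas~\ref{lem:manifold} and~\ref{lem:slowstable}. Decreasing $c$ absorbs all powers of $\delta$ and $s$, including the factor $\eps^{-1}$ between the norms of $\Hs$ and $L^2(\R^d)$.

\begin{thm}\label{thm:long}
For every stable modulation there is $c>0$ such that the following holds for all small $\delta$.
\begin{itemize}
\item[(i)] Every finite-energy solution of $\Lw u=f$ satisfies, for all $S\ge0$,
\[
\|u(S)\|\lesssim\delta^{-1}(1+S)^2\exp\big(e^{-c/\sqrt\delta}S\big)\big(\|u(0)\|+|z(0)|+\|f\|_{L^2(0,S;\Hs)}\big).
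\]
\item[(ii)] If $\xi(s)$ solves \eqref{eq:reduced} and $u$ solves \eqref{eq:slow} with data $\Xi(0)\xi(0)$, then
\[
\|u(s)-u_\xi(s)\|_{L^2(\R^d)}\le e^{-c/\sqrt\delta}|\xi(0)|\qquad\text{for }0\le s\le e^{c/\sqrt\delta}.
\]
\end{itemize}
\end{thm}

\begin{rmk}
Part (i) concerns all waves, not only subwavelength ones. The Hill system alone thus excludes every instability in $L^2$ whose rate is not exponentially small. We make no claim about the energy norm, since a wave can gain energy by raising its frequency while its action stays constant.
\end{rmk}

\section{Weakly modulated systems}\label{sec:weak}

Fix a bounded self-adjoint operator $H$ on $\ell^2(\Z^d)$ of finite range, that is, $H_{nn'}=0$ for large $|n-n'|$. We assume that its spectrum lies in $(0,\pi)$, which can always be arranged by an affine change of $H$. Models with several orbitals per site are included, by placing the orbitals at consecutive sites.

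We will modulate a sublattice of \emph{active} resonators and give all the others a small static modulus. On $\ell^2(\Z^d)$ we use the Banach algebra $\Ban$ with norm
\[
\|A\|_\Ban=\sum_{k\in\Z^d}(1+|k|)^2\sup_n|A_{n+k,n}|,
\]
which satisfies $\loc A\lesssim\|A\|_\Ban$.

\subsection{Choice of the active resonators}

The decay of $C(m)$ may be anisotropic. We need a sparse sublattice on which the strongest couplings are nevertheless comparable in $d$ independent directions. Put $\nu=C(0)^{1/2}$.

\begin{lem}\label{lem:lattice}
There is a sequence $h\to0$, and for each $h$ there are linearly independent $m_1,\dots,m_d\in\Lambda$, with the following property. The block of $C$ belonging to the resonators $D^{(n)}=D_1+\sum_jn_jm_j$, $n\in\Z^d$, equals $\nu^2-2\nu h\Gamma_h$, and $\Gamma_h\to\Gamma$ in $\Ban$. Here $\Gamma$ is a real symmetric convolution operator of finite range, with $\Gamma(0)=0$ and $\Gamma(e_j)>0$ for each unit vector $e_j$.
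\end{lem}

\begin{proof}
By Lemma~\ref{lem:cap}, $f(m)=-\log|C(m)|$ is Lipschitz on $\Lambda\setminus\{0\}$ and satisfies $c|m|-1/c\le f(m)\le|m|/c$. Let $\beta$ be large. Choose successively the smallest positive integers $N_1,\dots,N_d$ such that $f\ge\beta$ on the nonzero vectors of
\[
\Lambda_j=\Z N_1l_1+\dots+\Z N_jl_j .
\]
The two bounds on $f$ show that $N_j$ exists and is comparable to $\beta$.

If $N_j$ is replaced by $N_j-1$, minimality gives a vector with nonzero $j$th coefficient and $f<\beta$. Its length is $O(\beta)$, so its integer coefficients are bounded independently of $\beta$. Restoring $N_j$ therefore moves it by $O(1)$. We obtain $m_j\in\Lambda_j$ with nonzero $j$th coefficient and $\beta\le f(m_j)\le\beta+O(1)$.

The coefficients of the $m_j$ in the basis $(N_jl_j)$ form a bounded, invertible, triangular integer matrix. Hence $|\sum_jn_jm_j|\gtrsim\beta|n|$. With $h=e^{-\beta}$ it follows that
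\[
0\le\Gamma_h(n)\lesssim\min\{1,e^{\beta-c\beta|n|}\},\qquad\Gamma_h(e_j)\gtrsim1 .
\]
A subsequence converges as claimed.
\end{proof}

We call the $D^{(n)}$ active, and use $(m_j)$ as the basis in Section~\ref{sec:local}. Then $X=n$ on $D^{(n)}$.

\subsection{Construction of the modulation}

A weak modulation will act as a time-dependent potential added to $-\Gamma$. Such potentials generate every finite-range Hamiltonian.

\begin{lem}\label{lem:control}
The operator $e^{-\iu H}$ is a limit in $\Ban$ of finite products of operators $e^{-\iu\vartheta(a-\Gamma)}$, where $\vartheta>0$ and $a$ is a bounded real multiplication operator. If $H$ commutes with a subgroup of the translations of $\Z^d$, the potentials in each product can be chosen invariant under a subgroup of finite index in it.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the closure of the set of these products. Let $\mathcal W$ be the set of self-adjoint $A\in\Ban$ with $e^{-\iu\vartheta A}\in\mathcal S$ for all $\vartheta>0$. By Trotter's formula, $\mathcal W$ is a closed convex cone. By the commutator product formula, the real subspace $\mathcal W_0=\mathcal W\cap(-\mathcal W)$ is closed under $\iu[\cdot,\cdot]$. The cone contains $-\Gamma$, and it contains every $a$, which is the limit of $(\lambda a-\Gamma)/\lambda$ as $\lambda\to\infty$. Thus all diagonal unitaries lie in $\mathcal S$, and conjugation by them preserves $\mathcal W$.

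Fix $j$, an integer $N$ exceeding the range of $\Gamma$ by at least $2$, and a coset $\mathcal O$ of $N\Z^d$. Assign a sign to each coset of $N\Z^d$, with the same sign on $\mathcal O$ and $\mathcal O+e_j$. Multiply further by an arbitrary phase $e^{\iu\phi_n}$ at each site $n+e_j$ with $n\in\mathcal O$. Conjugate $-\Gamma$ by the resulting diagonal unitary, and average over the finitely many choices of signs. Only the bonds $(n,n+e_j)$ with $n\in\mathcal O$ survive. In Dirac notation,
\[
-\Gamma(e_j)\sum_{n\in\mathcal O}\big(e^{\iu\phi_n}|n+e_j\rangle\langle n|+\text{adjoint}\big)\in\mathcal W .
\]
Every point of the unit disc is the mean of two unimodular numbers. Scaling and summing over the cosets, we conclude that
\begin{equation}\label{eq:bond}
\sum_{n\in\Z^d}\big(\alpha_n|n+k\rangle\langle n|+\text{adjoint}\big)\in\mathcal W_0\qquad\text{for every bounded }(\alpha_n),
\end{equation}
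when $k=\pm e_j$.

For longer $k$ we use induction on $|k|_1=\sum_j|k_j|$. Write $k=k'\pm e_j$ with $|k'|_1=|k|_1-1$. Let $n$ run over a coset so sparse that the triples $\{n,n+k',n+k\}$ are disjoint, and put
\[
A_1=\sum_n\big(|n+k\rangle\langle n+k'|+\text{adjoint}\big),\qquad
A_2=\sum_n\big(\alpha_n|n+k'\rangle\langle n|+\text{adjoint}\big).
\]
Then $\iu[A_1,A_2]=\sum_n(\iu\alpha_n|n+k\rangle\langle n|+\text{adjoint})$. Summing over cosets gives \eqref{eq:bond} for $k$. Hence $H\in\mathcal W_0$.

For the last assertion, run the same proof with those $a$, $\phi_n$ and $\alpha_n$ that are invariant under some subgroup of finite index in the given group. The indicator functions of the cosets have this property.
\end{proof}

Let $\overline H$ be the entrywise complex conjugate of $H$, and let $\gamma'>0$ be small.

\begin{prop}\label{prop:design}
There are an active lattice, a number $\eta\in(0,1)$ and a stable modulation such that $|\kappa_i-1|\le\gamma'$ on the active resonators and $\kappa_i\equiv\eta$ on the others. In the coordinates $(\psi_+,\psi_-,\hat x,\hat y)$ defined in \eqref{eq:psi} and \eqref{eq:ground} below, the monodromy operator of \eqref{eq:hill} is within $\gamma'$ of
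\[
\mathcal M_0=e^{-\iu H}\oplus e^{\iu\overline H}\oplus1
\]
in the norm $\loc\cdot$.
\end{prop}

\begin{proof}
\emph{Step 1: the active resonators alone.} Consider first
\[
\tilde x'=K\tilde y,\qquad\tilde y'=-(\nu^2-2\nu h\Gamma_h)\tilde x
\]
on $\ell^2(\Z^d)^2$, and put
\begin{equation}\label{eq:psi}
\psi_\pm=\frac{\nu\tilde x\pm\iu\tilde y}{\sqrt{2\nu}},\qquad\text{so that}\qquad
\iu w(\xi,\tilde\xi)=\ip{\psi_+}{\tilde\psi_+}-\ip{\psi_-}{\tilde\psi_-}.
\end{equation}
By Lemma~\ref{lem:control}, there are $\vartheta>0$ and a real step function $a:[0,\vartheta]\to\ell^\infty(\Z^d)$ such that the propagator of $\iu\p_r\phi=(a(r)-\Gamma)\phi$ over $[0,\vartheta]$ is as close to $e^{-\iu H}$ in $\Ban$ as we wish. The Fej\'er means of $a$ converge in $L^1(0,\vartheta;\ell^\infty)$. We may therefore take $a$ to be a $\vartheta$-periodic trigonometric polynomial.

For $h$ as in Lemma~\ref{lem:lattice}, let $T$ be the least multiple of $2\pi/\nu$ with $T\ge\vartheta/h$. Put $h_1=\vartheta/T=h+O(h^2)$ and
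\begin{equation}\label{eq:modulation}
\frac1{\kappa_n(s)}=1-\frac{2h_1}\nu\,a_n(h_1s).
\end{equation}
Then $|\kappa_n-1|=O(h)$ and, with an error $o(h)$ measured in $\Ban$,
\[
\psi_\pm'=\mp\iu\nu\psi_\pm\mp\iu h_1(a-\Gamma)\psi_\pm\pm\iu h_1(a+\Gamma)\psi_\mp+o(h).
\]
Substitute $\psi_\pm=e^{\mp\iu\nu s}\phi_\pm$. The terms which couple $\phi_+$ and $\phi_-$ acquire the factors $e^{\pm2\iu\nu s}$. Since $h_1T=\vartheta$ is fixed, one integration by parts and Gronwall's inequality show that they change the propagator over $[0,T]$ by $O(h)$. The term $o(h)$ changes it by $o(1)$. As $\nu T\in2\pi\Z$, we can choose first $a$ and then $h$ so that the monodromy operator $\mathcal M_a$ is as close to $e^{-\iu H}\oplus e^{\iu\overline H}$ as we wish. By \eqref{eq:psi}, the form $q_a(\xi)=\Re w(\xi,\mathcal M_a\xi)$ is then close to
\[
\ip{\sin(H)\psi_+}{\psi_+}+\ip{\sin(\overline H)\psi_-}{\psi_-}.
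\]
Since the spectrum of $H$ is a compact subset of $(0,\pi)$, we may assume that $q_a$ is positive definite. From now on $a$, $h$ and $T$ are fixed.

\emph{Step 2: the other resonators.} Let the subscripts $a$ and $g$ refer to the active and the inactive resonators. Put $G=C_{aa}^{-1}C_{ag}$ and $C_S=C_{gg}-C_{ga}G\ge0$. Both have finite norm $\loc\cdot$. The change of variables
\begin{equation}\label{eq:ground}
\tilde x=x_a+Gx_g,\qquad\tilde y=y_a,\qquad\hat x=\eta^{-1/4}x_g,\qquad\hat y=\eta^{1/4}(y_g-G^*y_a)
\end{equation}
preserves $w$, and turns \eqref{eq:hill} into
\begin{align*}
\tilde x'&=K_a\tilde y+\eta^{3/4}G\hat y+\eta GG^*\tilde y,&\tilde y'&=-C_{aa}\tilde x,\\
\hat x'&=\eta^{1/2}\hat y+\eta^{3/4}G^*\tilde y,&\hat y'&=-\eta^{1/2}C_S\hat x .
\end{align*}
As $\eta\to0$, the monodromy operator tends to $\mathcal M_a\oplus1$ in $\loc\cdot$.

For stability, use instead the variables $(\tilde x,\tilde y,\mathsf x,\mathsf y)$, where $\mathsf x=C_S^{1/2}x_g$ and $\mathsf y=\eta^{1/4}\hat y$. They satisfy a closed system, whose coefficients differ by $O(\eta^{1/2})$ from those of Step 1 together with $\mathsf x'=\mathsf y'=0$. Moreover,
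\[
\ip{Cx}x=\ip{C_{aa}\tilde x}{\tilde x}+\|\mathsf x\|^2,\qquad
\ip{Ky}y=\ip{K_a\tilde y}{\tilde y}+\|\mathsf y+\eta^{1/2}G^*\tilde y\|^2 .
\]
By \eqref{eq:q}, the form $\Re w(\xi(0),\xi(T))$ converges in norm, in these variables, to $q_a+T(\|\mathsf x\|^2+\|\mathsf y\|^2)$. It is therefore positive definite for small $\eta$. For fixed $\eta$, the squared norm of these variables is comparable to $\ip{Cx}x+\|y\|^2$, so the modulation is stable. We also choose $\eta$ so small that $\eta^{1/4}\loc G\le1$.
\end{proof}

\subsection{The Floquet Hamiltonian of the wave equation}\label{sec:main}

Fix the modulation of Proposition~\ref{prop:design} and let $\delta$ be small. In this subsection, $O(\gamma')$ refers to the norm $\loc\cdot$, with constants depending only on $H$ and $\nu$. In the coordinates of the proposition, $\Phi=\mathcal M_0+O(\gamma')$.

The spectrum of $e^{-\iu H}$ lies in the open lower half-plane, and the rest of the spectrum of $\mathcal M_0$ lies in the closed upper half-plane. Fix a contour in the lower half-plane around the first part, and let $\Pi$ be the corresponding Riesz projection of $\Phi$. Let $\iota_0$ be the inclusion of the $\psi_+$ component. Then $\Pi=\iota_0\iota_0^*+O(\gamma')$, so $\iota=\Pi\iota_0=\iota_0+O(\gamma')$ is an isomorphism onto the range of $\Pi$. Consequently
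\[
\Phi\iota=\iota\,\mathcal U,\qquad\mathcal U=(\iota_0^*\iota)^{-1}\iota_0^*\Phi\iota=e^{-\iu H}+O(\gamma').
\]

Define a self-adjoint operator $\mathcal G$ on $\ell^2(\Z^d)$ by
\[
\ip{\mathcal G\psi}{\tilde\psi}=\iu w\big(\Xi(0)\iota\psi,\Xi(0)\iota\tilde\psi\big).
\]
By \eqref{eq:psi} and Lemmas~\ref{lem:static} and~\ref{lem:manifold}, $\mathcal G=1+O(\gamma')$. Replace $\iota$ by $\iota\mathcal G^{-1/2}$ and $\mathcal U$ by $\mathcal G^{1/2}\mathcal U\mathcal G^{-1/2}$. This preserves the relation $\Phi\iota=\iota\,\mathcal U$ and the two approximations, and makes $\mathcal G=1$. Integrating \eqref{eq:wronsk} over one period now gives $\|\mathcal U^*\mathcal U-1\|\lesssim e^{-c/\eps}$. With the principal logarithm, the operator
\[
H_\delta=\iu\log\big(\mathcal U(\mathcal U^*\mathcal U)^{-1/2}\big)=H+O(\gamma')
\]
is self-adjoint, and $\|\mathcal U-e^{-\iu H_\delta}\|\lesssim e^{-c/\eps}$. After decreasing $c$,
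\begin{equation}\label{eq:powers}
\|\mathcal U^n-e^{-\iu nH_\delta}\|\le e^{-c/\eps}\qquad\text{for }0\le n\le e^{c/\eps}.
\end{equation}

Put $\mathcal E=(\mathcal E_1,\mathcal E_2)=\sqrt{2\nu}\,\Xi(0)\iota$, and let $J_a\psi=|D_1|^{-1/2}\sum_n\psi_n\one_{D^{(n)}}$. Since
\[
x_a=\frac{\psi_++\psi_-}{\sqrt{2\nu}}-\eta^{1/4}G\hat x,\qquad x_g=\eta^{1/4}\hat x,
\]
we have $\mathcal E_1=J_a+O(\gamma')$ as a map into $\Hs$. By Theorem~\ref{thm:long}(ii), the solution of \eqref{eq:slow} with data $\mathcal E\psi$ is exponentially close to $\mathcal E_1\mathcal U^n\psi$ at the time $nT$. We may replace $\mathcal U^n$ by $e^{-\iu nH_\delta}$ using \eqref{eq:powers}.

The argument uses only two properties of the modulation: its stability, and the distance of its monodromy operator from $\mathcal M_0$. Both are controlled under uniformly small changes of the $\kappa_i$. Also, the constructions in Lemma~\ref{lem:manifold} and in this subsection commute with every translation of the active lattice that preserves the modulation. Taking $\gamma'$ to be a small multiple of $\gamma$, we arrive at our main result.

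\begin{thm}\label{thm:main}
Consider any crystal as in Section~\ref{sec:form}. Let $H$ be a bounded self-adjoint operator of finite range on $\ell^2(\Z^d)$ with spectrum in $(0,\pi)$, and let $\gamma>0$. There are a sublattice of active resonators $D^{(n)}$, $n\in\Z^d$, a number $\eta>0$ and a stable modulation, with
\[
|\kappa_i-1|\le\gamma\ \text{ on the active resonators},\qquad\kappa_i\equiv\eta\ \text{ on the others},
\]
for which the following holds with some $c>0$. For all small $\delta$ there are a self-adjoint operator $H_\delta$ on $\ell^2(\Z^d)$ and a bounded linear map $\mathcal E=(\mathcal E_1,\mathcal E_2):\ell^2(\Z^d)\to H^1(\R^d)\times L^2(\R^d)$ such that
\[
\loc{H_\delta-H}\le\gamma,\qquad\loc{\mathcal E_1-J_a}\le\gamma,
\]
and the solution of the wave equation \eqref{eq:slow} with data $(u,p)(0)=\mathcal E\psi$ satisfies
\begin{equation}\label{eq:main}
\big\|u(nT)-\mathcal E_1e^{-\iu nH_\delta}\psi\big\|_{L^2(\R^d)}\le e^{-c/\sqrt\delta}\|\psi\|\qquad\text{for all integers }0\le n\le e^{c/\sqrt\delta}.
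\end{equation}
Moreover:
\begin{itemize}
\item[(a)] There is $\gamma_1>0$, independent of $\delta$, such that every $T$-periodic modulation $(\tilde\kappa_i)$ with $\sup_{i,s}|\tilde\kappa_i(s)-\kappa_i(s)|\le\gamma_1$ is stable and has the same property, with its own $c$, $H_\delta$, $\mathcal E$ and threshold for $\delta$.
\item[(b)] If $H$ commutes with a subgroup of the translations of $\Z^d$, then the modulation and $H_\delta$ can be chosen invariant under a subgroup of finite index in it.
\end{itemize}
\end{thm}

\begin{rmk}
General initial data contain a component which follows $H_\delta$, and the remaining waves do not disturb it. Define $\mathcal Pz\in\ell^2(\Z^d)$ by $\ip{\mathcal Pz}\psi=\frac{\iu}{2\nu}w(z,\mathcal E\psi)$, so that $\mathcal P\mathcal E=1$. Apply \eqref{eq:wronsk} to any finite-energy solution $z$ and to $\Xi(s)\Phi(s,0)\iota\psi$. Theorem~\ref{thm:long}(i) and \eqref{eq:powers} then give, for $0\le n\le e^{c/\eps}$,
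\[
\big\|\mathcal Pz(nT)-e^{-\iu nH_\delta}\mathcal Pz(0)\big\|\le e^{-c/\eps}\big(\|u(0)\|+|z(0)|\big).
\]
\end{rmk}

\subsection{Chern insulators and one-way edge waves}

Let $d=2$, and suppose that $H$ is periodic and has a spectral gap. For small $\gamma$, the operator $H_\delta$ of Theorem~\ref{thm:main}(b) is periodic and has a gap at the same place. The spectral projections of $H$ and $H_\delta$ below the gap are close in norm. Their Bloch bundles over a common Brillouin zone are therefore isomorphic, and have the same Chern number. The finite-range model of Qi, Wu and Zhang \cite{QWZ} has Chern number $\pm1$. Taking direct sums, we see that every two-dimensional crystal can be made into a Floquet Chern insulator with any prescribed Chern number.

To describe edge waves, we place this model on a half-plane. Define $H_0$ on $\ell^2(\Z^2;\mathbb C^2)$ as the direct sum of the constant $2$ on $\{n_2<0\}$ and the following operator on $\{n_2\ge0\}$. After a Fourier transform in $n_1$, under which $X_1=\iu\p_k$, it is
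\[
H_0(k)=\begin{pmatrix}\sin k&A_k^*\\A_k&-\sin k\end{pmatrix},\qquad A_k=1-\cos k+\mathsf S^*,
\]
where $\mathsf S$ is the unilateral shift in $n_2$. We identify the orbital $j\in\{0,1\}$ at $(n_1,n_2)$ with the site $(n_1,2n_2+j)$ of $\Z^2$. Since $\|H_0\|\le\sqrt{10}$, Theorem~\ref{thm:main} applies to
\begin{equation}\label{eq:Hedge}
H=\frac\pi2+\frac14H_0 .
\end{equation}

We have $H_0(k)^2=\sin^2k+\operatorname{diag}(A_k^*A_k,A_kA_k^*)$, and $A_kA_k^*\ge\cos^2k$ because $\mathsf S$ is an isometry. The kernel of $A_k$ is spanned by $((\cos k-1)^{n_2})_{n_2\ge0}$ if $\cos k>0$, and is trivial otherwise. This vector gives the eigenvalue $\sin k$ of $H_0(k)$, and $H_0(k)^2\ge1$ on its orthogonal complement.

Choose $g\in C_c^\infty(-\frac12,\frac12)$ with $0\le g\le1$ and $g=1$ on $[-\frac14,\frac14]$. On the range of $g(H_0)$ only the edge branch is present, and its velocity is $\cos k\ge\sqrt3/2$. Thus
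\[
g(H_0)\,\iu[H_0,X_1]\,g(H_0)\ge\tfrac{\sqrt3}2\,g(H_0)^2,\qquad\|\one_{|X_2|>r}\,g(H_0)\|\lesssim2^{-r}.
\]
Put $H_1=4(H_\delta-\pi/2)$, so that $\loc{H_1-H_0}\le4\gamma$. The Fourier representation of $g$ shows that $\|g(H_1)-g(H_0)\|\lesssim\gamma$ and $\|[X_1,g(H_1)]\|\lesssim1$. Hence
\begin{equation}\label{eq:mourre}
g(H_1)\,\iu[H_1,X_1]\,g(H_1)\ge\tfrac{\sqrt3}2\,g(H_1)^2-O(\gamma),\qquad\|\one_{|X_2|>r}\,g(H_1)\|\lesssim\gamma+2^{-r}.
\end{equation}
Let $\mathcal V$ be the spectral subspace of $H_1$ for $[-\frac14,\frac14]$. It is infinite-dimensional for small $\gamma$, since $0$ lies in the essential spectrum of $H_0$.

We use the standard commutator bounds
\begin{equation}\label{eq:comm}
\|[A,F(X_1/\lambda)]\|\lesssim\lambda^{-1}\|A\|_{(1)},\qquad
\big\|[A,F(X_1/\lambda)]-\lambda^{-1}F'(X_1/\lambda)[A,X_1]\big\|\lesssim\lambda^{-2}\loc A .
\end{equation}
They hold when $F'\in C_c^\infty(\R)$, uniformly under translations of $F$, and follow from the Fourier representation of $F'$ and Taylor's formula for $A_\theta$.

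Choose $F$ with $F=1$ on $(-\infty,-1]$, $F=0$ on $[0,\infty)$ and $F'=-\phi^2$ for a smooth real $\phi$. For $\alpha\in\R$ and $\lambda>0$, let $F_t$ and $\phi_t$ be these functions evaluated at $(X_1-\alpha-\frac45t)/\lambda$. Take a unit vector $\psi\in\mathcal V$, and put $\psi(t)=e^{-\iu tH_1}\psi$ and $y=\phi_t\psi(t)$. By \eqref{eq:comm},
\[
\frac{\mathrm d}{\mathrm dt}\ip{F_t\psi(t)}{\psi(t)}=-\frac1\lambda\Big(\ip{\iu[H_1,X_1]y}y-\frac45\|y\|^2\Big)+O(\lambda^{-2}).
\]
Since $g(H_1)\psi(t)=\psi(t)$, we also have $y=g(H_1)y+O(\lambda^{-1})$. As $\sqrt3/2>4/5$, it follows from \eqref{eq:mourre} that for small $\gamma$ the derivative is at most $O(\lambda^{-2})$. Integrate up to $t=n/4$, with $\lambda=n/30$. This gives, for all $n\ge1$,
\[
\big\|\one_{X_1\le\alpha+n/6}\,e^{-\iu nH_\delta}\psi\big\|^2\le\|\one_{X_1<\alpha}\psi\|^2+O(1/n).
\]
The first bound in \eqref{eq:comm}, applied to $\mathcal E_1$, gives $\|\one_{\chi_1<\alpha+n/7}\,\mathcal E_1\one_{X_1>\alpha+n/6}\|\lesssim1/n$. Combining these estimates with \eqref{eq:main}, \eqref{eq:mourre} and $\|\mathcal E_1-J_a\|\le\gamma$, we obtain the following result.

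\begin{thm}\label{thm:edge}
Let $d=2$. Take the modulation given by Theorem~\ref{thm:main} for the operator \eqref{eq:Hedge} and a sufficiently small $\gamma$, or any perturbation of it as in part (a). For small $\delta$, the spectral subspace $\mathcal V$ of $H_\delta$ for $[\frac\pi2-\frac1{16},\frac\pi2+\frac1{16}]$ is infinite-dimensional. For every unit vector $\psi\in\mathcal V$, the solution of \eqref{eq:slow} with data $\mathcal E\psi$ satisfies
\begin{align*}
\big|\,\|u(nT)\|_{L^2(\Cr)}-1\big|&\lesssim\gamma,\\
\|u(nT)\|_{L^2(\Cr\cap\{|\chi_2|>r\})}&\lesssim\gamma+2^{-r},\\
\|u(nT)\|_{L^2(\Cr\cap\{\chi_1<\alpha+n/7\})}&\lesssim\|\one_{X_1<\alpha}\psi\|+n^{-1/2},
\end{align*}
for all $\alpha\in\R$, $r>0$ and $1\le n\le e^{c/\sqrt\delta}$. The implied constants are absolute.
\end{thm}

Thus every wave in $\mathcal V$ keeps its amplitude, stays at the edge, and advances by at least a seventh of an active lattice spacing per period. The part left behind has norm $O(n^{-1/2})$, apart from the initial tail. The disorder allowed in part (a) is arbitrary in space and its size does not depend on $\delta$, while the distance travelled is exponentially large in $\delta^{-1/2}$.

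\section{Concluding remarks}

We have shown that the geometry of a high-contrast crystal places no restriction on the finite-range Hamiltonians that it can approximate under modulation. The resulting Floquet Hamiltonians govern the wave equation for exponentially long times. This gives a rigorous construction of Floquet topological insulators for sound in the subwavelength regime. Theorem~\ref{thm:long} does not depend on the construction, and reduces the long-time analysis of any other design to checking Definition~\ref{def:stable} for its Hill system.

The construction is qualitative. It uses a sparse active lattice and a small static modulus $\eta$, and we have not estimated how the lattice, $T$, $\eta$ and the threshold for $\delta$ depend on $H$ and $\gamma$. The protection that we prove concerns small perturbations of the modulation. We do not claim that the edge waves are exact Bloch solutions of \eqref{eq:wave}, or that they persist beyond the exponential time scale.

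\appendix
\section{Estimates for the static crystal}\label{app}

Poincar\'e's inequality, on each cell and on each resonator, gives for $u\in H^1(\R^d)$
\begin{equation}\label{eq:poincare}
\|u\|_{L^2(\R^d)}^2\lesssim\|\nabla u\|_{L^2(\R^d)}^2+\|u\|^2_{L^2(\Cr)},\qquad
\|(1-JJ^*)u\|^2\lesssim\delta\big(\ell(u)+\|u\|^2\big).
\end{equation}
The first inequality shows that $V_x$ exists, that $\|V_x\|_{H^1}\lesssim\|x\|$, and that the Dirichlet Laplacian on $E$ is positive definite.

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Clearly $C$ is real, bounded and nonnegative. If $Cx=0$, then $V_x$ is constant on $E$, so $x=0$.

Let $V_i$ be harmonic in $E$, equal to $1$ on $D_i$ and to $0$ on the other resonators. Choose periodically smooth bounded neighbourhoods $O_i$ of $\overline{D_i}$ with disjoint closures. Let $\phi_i$ equal $1$ on $D_i$, vanish outside $O_i$, and be harmonic in between. Since $V_j-\phi_j\in H_0^1(E)$,
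\[
(|D_i||D_j|)^{1/2}C_{ij}=\int_E\nabla V_i\cdot\nabla\phi_j .
\]
Test the equation for $V_i-\phi_i$ against its product with $\exp(2c\min\{\operatorname{dist}(\cdot,D_i),r\})$, and let $r\to\infty$. For small $c$, positivity of the Dirichlet Laplacian shows that $V_i$ decays exponentially in $H^1$. This proves the decay of $C_{ij}$.

In $E$, the distribution $\Delta\phi_1$ is a nonzero positive measure $\mathsf m$ supported on $\p O_1$. For $m\neq0$, $V_1$ vanishes on $\p D_1+m$, so integration by parts gives
\[
|D_1|\,C(m)=-\int V_1(\,\cdot+m)\dx\mathsf m .
\]
The function $V_1$ is positive and harmonic in the connected set $E$. Fix $x_0\in E$ and a compact connected subset of $E$ containing $\p O_1$, $x_0$ and all the points $x_0\pm l_j$. Harnack's inequality on the translates of this set shows that $-C(m)$, $V_1(x_0+m)$ and $V_1(x_0+m\pm l_j)$ are comparable, uniformly in $m\neq0$. The last two assertions follow.
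\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $\mathcal R=(L+1)^{-1}$. By \eqref{eq:poincare}, $\|(1-JJ^*)\mathcal R^{1/2}\|\lesssim\eps$. Next,
\[
\ip{J^*\mathcal RJx}x=\sup_{u\in H^1}\big(2\Re\ip x{J^*u}-\ell(u)-\|u\|^2\big).
\]
Restricting the supremum to the functions $V_{\tilde x}$ gives $J^*\mathcal RJ\ge(C+1+O(\delta))^{-1}$. Conversely, given $u$, extend $u-JJ^*u$ from each $D_i$ to a function supported in $O_i$. The sum $\varphi$ of these extensions satisfies $\|\nabla\varphi\|_{L^2}^2\lesssim\int_\Cr|\nabla u|^2\le\delta\ell(u)$. Since $u-\varphi=JJ^*u$ on $\Cr$, we get $\ip{CJ^*u}{J^*u}\le(1+O(\eps))\ell(u)$. Hence $J^*\mathcal RJ\le(1+O(\eps))(C+1)^{-1}$, and altogether
\begin{equation}\label{eq:resolvent}
\|\mathcal R-J(C+1)^{-1}J^*\|\lesssim\eps .
\end{equation}

Let $\lambda$ lie between a large multiple of $\delta$ and a small constant. The compression of $\mathcal R-\lambda$ to the range of $JJ^*$ is positive definite, and its compression to the orthogonal complement is negative definite. So $\mathcal R-\lambda$ is invertible. This gives the location of the spectrum of $L$.

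The gradient of $\chi$ is bounded and vanishes on $\Cr$. By \eqref{eq:poincare}, the form of $L_\theta=e^{\iu\theta\cdot\chi}Le^{-\iu\theta\cdot\chi}$ is therefore that of $L+\mathcal R^{-1/2}S_\theta\mathcal R^{-1/2}$. Here $S_\theta$ is a quadratic polynomial in $\theta$ with $S_0=0$, whose operator coefficients are bounded uniformly in $\delta$. Thus
\[
(L_\theta-\lambda)^{-1}=\mathcal R^{1/2}\big((L-\lambda)\mathcal R+S_\theta\big)^{-1}\mathcal R^{1/2}.
\]
If $\|(L+1)(L-\lambda)^{-1}\|\lesssim1$, differentiation at $\theta=0$ gives
\begin{equation}\label{eq:derivs}
\|(L-\lambda)^{-1}\|_{(3)}\lesssim\|(L-\lambda)^{-1}\|+\|(L+1)^{1/2}(L-\lambda)^{-1}\|^2 .
\end{equation}

For $\lambda=-1$ this shows that $\|\mathcal R\|_{(3)}\lesssim1$. By interpolation, the difference in \eqref{eq:resolvent} tends to zero in $\loc\cdot$. The operators $P$ and $LP$ are holomorphic functions of $\mathcal R$, so $\loc{P-JJ^*}\to0$ and $\loc{LP-JCJ^*}\to0$. The statements about $W$ and $C_\delta$ follow.

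Finally, let the upper part of the spectrum lie in $[c/\delta,\infty)$. On the circle $|\lambda|=c/(2\delta)$ the hypothesis of \eqref{eq:derivs} holds, and its right-hand side is $O(\delta)$. The formula
\[
L_Q^{-1}=\frac1{2\pi\iu}\oint_{|\lambda|=c/(2\delta)}(L-\lambda)^{-1}\frac{\mathrm d\lambda}\lambda
\]
then gives $\loc{L_Q^{-1}}\lesssim\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~Ammari and J.~Cao. Unidirectional edge modes in time-modulated metamaterials. arXiv:2205.10317, 2022.

\bibitem{ACH} H.~Ammari, J.~Cao, and E.~O. Hiltunen. Non-reciprocal wave propagation in space-time modulated media. arXiv:2109.07220, 2021.

\bibitem{ACHR} H.~Ammari, J.~Cao, E.~O. Hiltunen, and L.~Rueff. Transmission properties of time-dependent one-dimensional metamaterials. arXiv:2301.09983, 2023.

\bibitem{AH} H.~Ammari and E.~O. Hiltunen. Time-dependent high-contrast subwavelength resonators. \emph{J. Comput. Phys.}, 445:110594, 2021. arXiv:2012.10274.

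\bibitem{AK} H.~Ammari and T.~Kosche. Topological phenomena in honeycomb Floquet metamaterials. arXiv:2209.03782, 2022.

\bibitem{AMQ} H.~Ammari, B.~Miao, and J.~Qiu. Resolvent convergence and patch approximation for subwavelength guided modes in non-periodic systems of high-contrast resonators. arXiv:2605.30951, 2026.

\bibitem{BM} G.~Bal and D.~Massatt. Multiscale invariants of Floquet topological insulators. arXiv:2101.06330, 2021.

\bibitem{FYF} K.~Fang, Z.~Yu, and S.~Fan. Realizing effective magnetic field for photons by controlling the phase of dynamic modulation. \emph{Nat. Photonics}, 6:782--787, 2012.

\bibitem{FKA} R.~Fleury, A.~B. Khanikaev, and A.~Al\`u. Floquet topological insulators for sound. \emph{Nat. Commun.}, 7:11744, 2016.

\bibitem{FGW} J.~Fr\"ohlich, G.~M. Graf, and J.~Walcher. On the extended nature of edge states of quantum Hall Hamiltonians. \emph{Ann. Henri Poincar\'e}, 1:405--442, 2000.

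\bibitem{GHL} L.~Gauckler, E.~Hairer, and C.~Lubich. Long-term analysis of semilinear wave equations with slowly varying wave speed. arXiv:1602.06748, 2016.

\bibitem{HSW} S.~N. Hameedi, A.~Sagiv, and M.~I. Weinstein. Radiative decay of edge states in Floquet media. \emph{Multiscale Model. Simul.}, 21, 2023.

\bibitem{HSS} W.~Hunziker, I.~M. Sigal, and A.~Soffer. Minimal escape velocities. \emph{Comm. Partial Differential Equations}, 24:2279--2295, 1999.

\bibitem{JK} V.~Jurdjevic and I.~Kupka. Control systems on semi-simple Lie groups and their homogeneous spaces. \emph{Ann. Inst. Fourier}, 31(4):151--179, 1981.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{Martinez} A.~Martinez. Precise exponential estimates in adiabatic theory. \emph{J. Math. Phys.}, 35:3889--3915, 1994.

\bibitem{Nenciu} G.~Nenciu. Linear adiabatic theory. Exponential estimates. \emph{Comm. Math. Phys.}, 152:479--496, 1993.

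\bibitem{Nick} J.~Nick. The modulated Fourier expansion for waves propagating through time-modulated media. arXiv:2602.06152, 2026.

\bibitem{NHA} J.~Nick, R.~Hiptmair, and H.~Ammari. Floquet--Bloch analysis of wave propagation with time-periodic coefficients. arXiv:2410.10297, 2024.

\bibitem{NUS} G.~M. Nixon, F.~N. \"Unal, and U.~Schneider. Individually tunable tunnelling coefficients in optical lattices using local periodic driving. arXiv:2309.12124, 2023.

\bibitem{OAWC} E.~Onorati, H.~Apel, M.~M. Wolf, and T.~Cubitt. Floquet-universal Hamiltonian simulation. arXiv:2610.01878, 2026.

\bibitem{QWZ} X.-L. Qi, Y.-S. Wu, and S.-C. Zhang. Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors. \emph{Phys. Rev. B}, 74:085308, 2006.

\bibitem{SW} A.~Sagiv and M.~I. Weinstein. Near invariance of quasi-energy spectrum of Floquet Hamiltonians. arXiv:2304.10685, 2023.

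\bibitem{SOPC} G.~Salerno, T.~Ozawa, H.~M. Price, and I.~Carusotto. Floquet topological system based on frequency-modulated classical coupled harmonic oscillators. \emph{Phys. Rev. B}, 93:085105, 2016.

\bibitem{YS} V.~A. Yakubovich and V.~M. Starzhinskii. \emph{Linear Differential Equations with Periodic Coefficients}. Wiley, 1975.

\end{thebibliography}
\end{document}
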